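\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\low}{\operatorname{low}}
\title{Finite-pool queues and a Spitzer identity for curved boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum of a L\'evy process, or more generally a process with exchangeable increments, minus a continuous function. For linear functions its law is given by Spitzer's identity. We extend this identity to curved boundaries, with no convexity assumption and with jumps allowed in both directions. The path is cut into pieces by uniform stick-breaking. The probability of crossing the boundary then equals the expected Euler characteristic of the family of sets of pieces whose sum lies above it. Under an integral condition only finitely many pieces enter this family, and the formula becomes an absolutely convergent series in the marginal laws of the process. For an $\alpha$-stable process the condition holds for every boundary that is H\"older continuous with exponent larger than $1/\alpha$. We apply the identity to the $\Delta_{(i)}/G/1$ queue with a general arrival law and to its heavy-tailed scaling limit, a stable process with parabolic drift. We also express the law of the all-time maximum of this limit through a positive series, which answers a question of Bet, van der Hofstad and van Leeuwaarden.
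\end{abstract}

\section{Introduction}
The subject of this paper is the maximum of a random input minus a curve. Our motivation is the $\Delta_{(i)}/G/1$ queue of Honnappa, Jain and Ward \cite{HJW}, in which each of $n$ customers picks an arrival time independently and asks for service once. On the time scale that makes the arrivals uniform, the input has exchangeable increments and the cumulative capacity of the server is a curve. The workload, the first busy period and the peak of the net input are all determined by crossings of such curves. The same holds for a queue with L\'evy input and a time-varying service speed.

Bet, van der Hofstad and van Leeuwaarden \cite{BHL} analysed this queue for exponential arrival times, critical load and service times with tail exponent $\alpha\in(1,2)$. Its scaling limit is the reflection of a spectrally positive $\alpha$-stable process with a negative parabolic drift. For finite variance the noise is Brownian, and the maximum and its location are known in terms of Airy functions \cite{DS,Gro,JLM}. It is pointed out in \cite{BHL} that no formula for the maximum is available in the stable case. Its tail asymptotics were later found by Profeta and Simon \cite{PS}; see also \cite{Ber98}.

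This gap is part of a more general one. For a linear boundary, the identities of Spitzer \cite{Spi} and Baxter and Donsker \cite{BD} express the law of the maximum through the marginal laws of the process. Pitman and Uribe Bravo \cite{PUB} refined them by describing the whole concave majorant through stick-breaking; see also \cite{GCM}, and \cite{AUB} for exchangeable increments. Their result settles concave boundaries, since a path lies below a concave function exactly when its concave majorant does. For other boundaries the exact results that we know use special structure. For Brownian motion there are Girsanov's theorem and series of Volterra type \cite{Dur,Gro,Oua}. For input with jumps in one direction there are the integral equations of Reich, Bene\v s and Tak\'acs \cite{Rei,Ben,Tak}. For the $\Delta_{(i)}/G/1$ queue, Mandjes and Rutgers \cite{MR} obtained transforms of the workload when the arrival times are exponential or of phase type. To our knowledge there has been no analogue of Spitzer's identity for a general L\'evy process and a general curve.

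Here we prove such an identity. It uses the same random pieces as \cite{PUB}, but sums them over subsets instead of arranging them by slope. A piece that is steeper than every chord of the boundary with the same duration may always be included, and a piece that is less steep than all these chords may be discarded. For a linear boundary nothing else remains, and we recover Spitzer's identity. For a curved boundary the remaining pieces contribute an Euler characteristic.

\section{Description of the model}
Fix a horizon $R>0$ and a c\`adl\`ag process $(X_t)_{t\in[0,R]}$ in $\R^d$ with $X_0=0$. We assume that $X$ has \emph{exchangeable increments}: for any finite family of non-overlapping intervals, the joint law of $X_R$ and the increments over these intervals depends only on their lengths. Let $F:[0,R]\times\R^d\to\R$ be continuous, and put
\begin{equation}
M=\sup_{0\le t\le R}F(t,X_t).
\end{equation}
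The main example, which we call the \emph{boundary case}, is $d=1$ and $F(t,y)=y-\phi(t)$. Then $M>x$ means that $X$ crosses the curve $x+\phi$.

Let $U_1,U_2,\dots$ be independent uniform variables on $(0,1)$, independent of $X$. Put $L_0=R$ and $L_n=U_nL_{n-1}$. The \emph{pieces} of $X$ are the vectors
\begin{equation}
w_n=(\ell_n,\xi_n)=\big(L_{n-1}-L_n,\;X_{L_{n-1}}-X_{L_n}\big),\qquad n\ge1 .
\end{equation}
For a set $I$ of indices we write $w(I)=\sum_{n\in I}w_n$.

Call a vector $w=(u,y)\in(0,R]\times\R^d$ \emph{rising} if $F(z+w)\ge F(z)$ for all $z\in[0,R-u]\times\R^d$, and \emph{falling} if $F(z+w)<F(z)$ for all such $z$. Choose a Borel set $B_+$ of rising vectors and a Borel set $B_-$ of falling vectors, and let $B_0$ be the complement of $B_+\cup B_-$. In the boundary case the natural choice is
\begin{equation}\label{eq:windows}
B_+=\{y\ge\omega_+(u)\},\qquad B_-=\{y<\omega_-(u)\},
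\end{equation}
where $\omega_+(u)$ and $\omega_-(u)$ are the supremum and the infimum over $t$ of $\phi(t+u)-\phi(t)$. Define
\begin{equation}
Z=\sum_{n:\,w_n\in B_+}w_n,\qquad J=\{n:w_n\in B_0\},\qquad z_I=Z+w(I)\quad(I\subseteq J).
\end{equation}
The series for $Z$ converges absolutely, by Lemma \ref{lem:sum} below.

A \emph{chain} in a finite set $J$ is a non-empty family $\cC$ of subsets of $J$ that is totally ordered by inclusion. The empty set is allowed as a member. For a family $\cH$ of subsets of $J$, let
\begin{equation}
\chi(\cH)=\sum_{\text{chains }\cC\subseteq\cH}(-1)^{|\cC|-1}.
\end{equation}
This is the Euler characteristic of the simplicial complex whose faces are the chains in $\cH$. The following theorem is our main result.

\begin{theorem}[Stick-breaking identity for curved boundaries]\label{th:main}
Assume that
\begin{equation}\label{eq:cond}
\E\big[2^{|J|}\,|J|!\big]<\infty .
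\end{equation}
For a chain $\cC$ in $J$ let $m_\cC=\min_{I\in\cC}F(z_I)$. Then, for every bounded measurable $f$,
\begin{equation}\label{eq:main}
\E[f(M,X_R)]=\E\Big[\sum_{\cC}(-1)^{|\cC|-1}f(m_\cC,X_R)\Big],
\end{equation}
where the sum is over all chains in $J$ and is absolutely integrable. In particular, with $\cH_x=\{I\subseteq J:F(z_I)>x\}$,
\begin{equation}\label{eq:euler}
\Prob(M>x\mid X_R)=\E[\chi(\cH_x)\mid X_R].
\end{equation}
\end{theorem}

In the boundary case with $\phi$ linear, $J$ is empty, and \eqref{eq:main} is the representation $(M,X_R)\overset{\mathrm d}{=}(F(Z),X_R)$ of \cite{PUB}. When $|J|\le2$, the number $\chi(\cH_x)$ is the indicator that $\cH_x$ is non-empty, except that it equals $2$ if $\cH_x$ consists of the two singletons. If \eqref{eq:cond} fails, $\Prob(M>x)$ is still an increasing limit of expected Euler characteristics, for every $X$ and $F$; see \eqref{eq:limit}.

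For L\'evy processes, condition \eqref{eq:cond} reduces to an integral test.

\begin{theorem}[L\'evy processes]\label{th:levy}
Let $X$ be a L\'evy process and put $\pi(u)=\Prob((u,X_u)\in B_0)$.
\begin{itemize}
\item[(a)] Condition \eqref{eq:cond} holds if and only if
\begin{equation}\label{eq:dini}
\int_0^R\pi(u)\frac{\mathrm du}{u}<\infty .
\end{equation}
\item[(b)] If $\pi(u)\le Au^\delta$ with $\delta>0$, the event $\{|J|\ge m\}$ contributes to the right side of \eqref{eq:main} at most
\begin{equation}
8\|f\|_\infty\sum_{k\ge m}\frac{(2A\Gamma(\delta)R^\delta)^k}{\Gamma(1+k\delta)}
\end{equation}
in absolute value.
\item[(c)] In the boundary case, assume \eqref{eq:dini} and that $X_t$ has no atoms for $t>0$. Then $M$ is attained, by $X-\phi$ or by its left limit, at an a.s.\ unique time $\tau$. Each minimum $m_\cC$ is a.s.\ attained at a unique point $z_I$. With $t_\cC$ the time coordinate of this point,
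\begin{equation}\label{eq:location}
\E[f(\tau,M,X_R)]=\E\Big[\sum_{\cC}(-1)^{|\cC|-1}f(t_\cC,m_\cC,X_R)\Big]
\end{equation}
for every bounded measurable $f$.
\end{itemize}
\end{theorem}

Suppose that $X_u$ has a density bounded by $Cu^{-1/\alpha}$ and that $\phi$ is H\"older continuous with exponent $\beta>1/\alpha$. With the choice \eqref{eq:windows}, part (b) then applies with $\delta=\beta-1/\alpha$. This covers $\alpha$-stable processes with $\alpha\in(1,2]$ and any skewness, and, with $\alpha=2$, every L\'evy process with a Gaussian component. For Lipschitz $\phi$, condition \eqref{eq:dini} holds whenever $\int_0^1\Prob(|X_u|\le cu)\dd u/u<\infty$ for all $c$. Among processes of unbounded variation, these are the abrupt processes of Vigon \cite{Vig}.

Theorem \ref{th:levy} gives the exact transient law of a queue with L\'evy input and time-varying speed. Indeed, let $C$ be the cumulative capacity and $v$ the initial work. By time reversal, the workload at time $R$ has the law of $\max\{M,\,v+X_R-C(R)\}$ for the boundary $\phi(t)=C(R)-C(R-t)$.

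With an exponential horizon, the identity takes the form of Spitzer's. Consider the boundary case with $\phi$ continuous on $[0,\infty)$, and take the supremum and infimum in \eqref{eq:windows} over all $t\ge0$. For $q\ge0$ put
\begin{equation}
\mu_q(\mathrm du,\mathrm dy)=\frac{e^{-qu}}{u}\dd u\,\Prob(X_u\in\mathrm dy),\qquad \Lambda_q=\mu_q(B_0).
\end{equation}

\begin{corollary}[Spitzer form]\label{cor:spitzer}
Let $X$ be a L\'evy process and $\zeta$ an independent exponential time with rate $q>0$. If $\Lambda_q<\log2$, then
\begin{equation}\label{eq:spitzer}
\Prob\Big(\sup_{t<\zeta}(X_t-\phi(t))>x\Big)=e^{-\Lambda_q}\sum_{k\ge0}\frac1{k!}\int_{B_0^k}\E[\chi(\cH_x)]\,\mu_q(\mathrm dw_1)\cdots\mu_q(\mathrm dw_k).
\end{equation}
Here $\cH_x=\{I\subseteq\{1,\dots,k\}:F(Z+w(I))>x\}$, and the expectation is over $Z$, whose law is given by
\begin{equation}
\E\big[e^{\mathrm i\langle\theta,Z\rangle}\big]=\exp\int_{B_+}\big(e^{\mathrm i\langle\theta,w\rangle}-1\big)\mu_q(\mathrm dw).
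\end{equation}
The formula also holds for $q=0$ and $\zeta=\infty$, provided that $\Lambda_0<\log2$ and $\mu_0(B_+\cap\{u>1\})<\infty$.
\end{corollary}
\begin{proof}
Take $R=\zeta$. By \eqref{eq:moments} below, the pieces have factorial moment measures $\mu_q^{\otimes k}$, so they form a Poisson process with intensity $\mu_q$. Hence $Z$ is independent of the pieces in $B_0$, and $|J|$ is Poisson with mean $\Lambda_q$. By Lemma \ref{lem:count}, the expected number of chains in $J$ is finite. We may therefore apply \eqref{eq:main} conditionally on $\zeta$ and integrate, which gives \eqref{eq:spitzer}.

For $q=0$, obtain the Poisson processes for all $q>0$ by thinning one with intensity $\mu_0$. As $q\downarrow0$, the set $J$ is eventually constant and $Z$ converges. Dominated convergence, for test functions that are continuous on $[-\infty,\infty]$, extends the identity between the two laws to $q=0$.
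\end{proof}

If $\Lambda_q$ is finite for one $q$, it is below $\log2$ for all large $q$. The case $q=0$ describes the stationary workload when the service speed is, for instance, periodic with a small amplitude.

We now return to the $\Delta_{(i)}/G/1$ queue. Let the arrival times $T_1,\dots,T_n$ be i.i.d.\ with a continuous distribution function $G$ that is strictly increasing on $[0,t]$ and has $G(0)=0$. The service times $S_1,\dots,S_n>0$ are independent of the arrival times and may have any joint law. Write $S(D)=\sum_{i\in D}S_i$. The server works at unit speed, and $V(t)$ is the workload at time $t$ when the initial work is $v$.

\begin{corollary}[Workload of the finite-pool queue]\label{cor:pool}
Put $R=G(t)$ and $\phi(r)=t-G^{-1}(R-r)$. Then
\begin{align}
\Prob(V(t)\le x)=\sum_{\{D_1,\dots,D_k\}}(1-R)^{n-|D|}\int\E\Big[&\one_{\{v+S(D)-t\le x\}}\big(1-\chi(\cH_x)\big)\Big]\notag\\
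&\times\prod_{j=1}^ku_j^{|D_j|-1}\dd u_j .
\end{align}
The sum is over all families of $k\ge0$ disjoint non-empty sets of customers, and $D$ is their union. The integral is over positive $u_j$ with $u_1+\dots+u_k<R$, and
\[
\cH_x=\Big\{I\subseteq\{1,\dots,k\}:\sum_{j\in I}S(D_j)>x+\phi\Big(\sum_{j\in I}u_j\Big)\Big\}.
\]
\end{corollary}
\begin{proof}
The process $X_r=\sum_iS_i\one_{\{R-r\le G(T_i)\le R\}}$ has exchangeable increments. The reflection formula for the workload gives $V(t)=\max\{M,\,v+X_R-t\}$ a.s. Since $\phi$ is strictly increasing, we may take $B_-=\{y=0\}$ and $B_+=\emptyset$. Then $Z=0$ and $J$ indexes the pieces that contain a customer. Thus $|J|\le n$ and Theorem \ref{th:main} applies.

Given the lengths, each customer independently falls in piece $j$ with probability $\ell_j$, and in no piece with probability $1-R$. By \eqref{eq:moments}, the occupied pieces contain exactly the groups $D_1,\dots,D_k$ and have lengths in $\mathrm du_1,\dots,\mathrm du_k$ with probability $(1-R)^{n-|D|}\prod_ju_j^{|D_j|-1}\dd u_j$.
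\end{proof}

Finally, consider the scaling limit found in \cite{BHL}. After affine changes of time and space, its free process is $X_t-t^2/2$, where
\begin{equation}\label{eq:stable}
\E\big[e^{-\theta X_t}\big]=e^{t\theta^\alpha}\quad(\theta\ge0),\qquad\alpha\in(1,2).
\end{equation}
Theorem \ref{th:levy} applies with $B_0=\{u^2/2\le y<Ru-u^2/2\}$. It gives the joint law of the maximum on $[0,R]$, its location and the end point. Applied to $-X$ and $-\phi$, it gives the law of the first busy period.

Let $M_\infty$ and $\tau_\infty$ be the maximum over $[0,\infty)$ and its location. Let $p_t$ be the density of $X_t$, write $\iota(a)=a$, and define
\begin{equation}
Kh(a)=\frac12\int_0^\infty u\,p_u\big(au+u^2/2\big)\,h(a+u)\dd u,\qquad a\ge0 .
\end{equation}

\begin{theorem}[All-time maximum of the free process]\label{th:alltime}
Assume \eqref{eq:stable}.
\begin{itemize}
\item[(a)] The law of $(\tau,M)$ in \eqref{eq:location} is within total variation distance $CR^{1-2\alpha}$ of the law of $(\tau_\infty,M_\infty)$.
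\item[(b)] For every $x$,
\begin{equation}\label{eq:alltime}
\Prob(M_\infty>x)=\int_0^\infty p_t\big(x+t^2/2\big)\,\gamma(t)\dd t,\qquad\gamma=\sum_{k\ge0}K^k\iota .
\end{equation}
The terms of the series are non-negative, and the remainder after $K^k\iota$ is at most $C\big(\frac{\alpha-1}{2\alpha-1}\big)^k$, uniformly on $[0,\infty)$.
\end{itemize}
\end{theorem}

\subsection{Outline}
Section \ref{sec:prelim} collects facts about stick-breaking and chains. Theorem \ref{th:main} is proved in Section \ref{sec:main}. The key step shows that the subset sums of suitably marked pieces have the same correlations along chains as the path sampled at Poisson times. Theorems \ref{th:levy} and \ref{th:alltime} are proved in Sections \ref{sec:levy} and \ref{sec:alltime}. Section \ref{sec:discussion} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
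We order points $z=(t,y)$ lexicographically by the pair $(F(z),t)$. In a finite non-empty set $Q$ of points with distinct times there is a unique highest point and a unique lowest point, and we denote the latter by $\low Q$. Adding a rising vector to a point makes it higher, and adding a falling vector makes it lower. We write $(n)_k=n(n-1)\cdots(n-k+1)$. Constants $C$ may change from line to line.

\subsection{Uniform stick-breaking}
The lengths $\ell_n/R$ have the Poisson--Dirichlet law with parameter one. We use the classical formula for its correlation functions \cite{Wat}: for measurable $h\ge0$,
\begin{equation}\label{eq:moments}
\E\Big[\sum_{n_1,\dots,n_k\text{ distinct}}h(\ell_{n_1},\dots,\ell_{n_k})\Big]=\int_{u_1+\dots+u_k<R}h(u_1,\dots,u_k)\prod_{i=1}^k\frac{\mathrm du_i}{u_i}.
\end{equation}

\begin{lemma}[Summability of the pieces]\label{lem:sum}
Almost surely, $\sum_n|\xi_n|<\infty$ and $X_{R-}=X_R$.
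\end{lemma}
\begin{proof}
We may take $d=1$ and $R=1$. By Kallenberg's representation \cite{Kal},
\[
X_t=at+\sigma b_t+\sum_i\beta_i\big(\one_{\{V_i\le t\}}-t\big).
\]
Here $a,\sigma,\beta_i$ are random and $\sum_i\beta_i^2<\infty$. The Brownian bridge $b$ and the uniform variables $V_i$ are independent of these parameters and of each other. Given the parameters, an increment over an interval of length $u$ has second moment at most $Cu$. By \eqref{eq:moments}, the conditional mean of $\sum_n|\xi_n|$ is at most $C\int_0^1u^{-1/2}\dd u$. The second claim holds because $X_R-X_{R-u}$ has the law of $X_u$, which tends to zero as $u\downarrow0$.
\end{proof}

\subsection{Chains}
\begin{lemma}[Counting chains]\label{lem:count}
Let $c_k$ be the number of chains in a set with $k$ elements. Then
\[
\sum_{k\ge0}c_k\frac{s^k}{k!}=\frac{e^{2s}}{2-e^s}\quad(0\le s<\log2),\qquad\text{and}\qquad c_k\le8\cdot2^kk!.
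\]
\end{lemma}
\begin{proof}
A chain with $j$ members is an ordered partition into $j+1$ blocks, of which only the first and the last may be empty. The exponential generating function of these partitions is $e^{2s}(e^s-1)^{j-1}$. Sum over $j\ge1$, and take $s=1/2$ for the bound.
\end{proof}

\begin{lemma}[Maximum--minimum identity]\label{lem:maxmin}
Let $Q$ be a finite non-empty set of points with distinct times, and let $z^*$ be its highest point. Then
\[
\delta_{z^*}=\sum_{\emptyset\ne Q'\subseteq Q}(-1)^{|Q'|-1}\delta_{\low Q'}.
\]
\end{lemma}
\begin{proof}
If $Q'\neq\{z^*\}$, adding or removing $z^*$ changes the sign and does not change $\low Q'$. These terms cancel in pairs.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}
We first prove an exact identity for the path observed at Poisson times. We then remove the rising and falling pieces from this identity. What remains is dominated uniformly in the sampling rate, so that the rate can be sent to infinity.

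Give each piece a clock. Conditionally on $X$ and the lengths, the clocks are independent and clock $n$ is exponential with rate $\ell_n$. Let $N_\lambda$ be the set of indices whose clock is at most $\lambda$. Then $\E|N_\lambda|\le\lambda R$, and $N_\lambda$ increases to the set of all indices as $\lambda\to\infty$.

Let $\mathcal P_\lambda$ be Poisson processes on $(0,R)$ with rate $\lambda$, increasing in $\lambda$ and independent of $X$. Let $z^*_\lambda$ be the highest of the points $(t,X_t)$ with $t\in\mathcal P_\lambda\cup\{0\}$. For a point $z$ and a finite index set $N$, define the signed measure
\begin{equation}
\cE(z,N)=\sum_{\text{chains }\cC\text{ in }N}(-1)^{|\cC|-1}\,\delta_{\low\{z+w(I)\,:\,I\in\cC\}}.
\end{equation}
The points along a chain have distinct times, and we only use $\cE(z,N)$ when these times lie in $[0,R]$.

\subsection{Poisson sampling}
\begin{lemma}[Chains of marked pieces]\label{lem:key}
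For $k\ge1$ and measurable $H\ge0$,
\begin{align}\label{eq:key}
&\E\Big[\sum_{\emptyset\ne I_1\subsetneq\dots\subsetneq I_k\subseteq N_\lambda}H\big(w(I_1),\dots,w(I_k),X_R\big)\Big]\notag\\
&\qquad=\lambda^k\int_{0<t_1<\dots<t_k<R}\E\big[H\big((t_1,X_{t_1}),\dots,(t_k,X_{t_k}),X_R\big)\big]\dd t_1\cdots\mathrm dt_k .
\end{align}
\end{lemma}
\begin{proof}
Denote the integrand on the right by $h(t_1,\dots,t_k)$. Condition on the lengths and the clocks, which are independent of $X$, and fix $I_1\subsetneq\dots\subsetneq I_k$. By exchangeability we may move the finitely many intervals indexed by $I_k$ so that those in $I_1$ come first, then those in $I_2\setminus I_1$, and so on. The left side of \eqref{eq:key} therefore equals
\begin{equation}\label{eq:lengths}
\E\Big[\sum_{\emptyset\ne I_1\subsetneq\dots\subsetneq I_k\subseteq N_\lambda}h\big(\ell(I_1),\dots,\ell(I_k)\big)\Big],\qquad \ell(I)=\sum_{n\in I}\ell_n .
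\end{equation}

Put $\nu(\mathrm du)=(1-e^{-\lambda u})\dd u/u$ on $(0,\infty)$. By \eqref{eq:moments}, the $m$-th factorial moment measure of the lengths indexed by $N_\lambda$ is $\nu^{\otimes m}$, restricted to total length less than $R$. Hence the terms of \eqref{eq:lengths} with $|I_j\setminus I_{j-1}|=m_j$ for all $j$, where $I_0=\emptyset$, contribute
\[
\int_{s_1+\dots+s_k<R}h(s_1,\,s_1+s_2,\,\dots,\,s_1+\dots+s_k)\prod_{j=1}^k\frac{\nu^{*m_j}(\mathrm ds_j)}{m_j!}.
\]
By Frullani's integral, $\nu$ has Laplace transform $\log(1+\lambda/\theta)$. Thus $\sum_{m\ge1}\nu^{*m}/m!$ has Laplace transform $\lambda/\theta$, and so it is $\lambda$ times Lebesgue measure. Summing over $m_1,\dots,m_k\ge1$ gives \eqref{eq:key}.
\end{proof}

\begin{lemma}[Identity for the sampled path]\label{lem:sampled}
For every bounded measurable $g$,
\begin{equation}\label{eq:sampled}
\E[g(z^*_\lambda,X_R)]=\E\Big[\int g(z,X_R)\,\cE(0,N_\lambda)(\mathrm dz)\Big].
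\end{equation}
\end{lemma}
\begin{proof}
Expand the left side by Lemma \ref{lem:maxmin} into a sum over the non-empty subsets of $\mathcal P_\lambda\cup\{0\}$. The right side of \eqref{eq:key} is the expected sum of $H$ over increasing $k$-tuples of points of $\mathcal P_\lambda$. So subsets with $k$ positive times and without time $0$ contribute the same as chains in $N_\lambda$ with $k$ non-empty members and without $\emptyset$. The same holds when time $0$ and the member $\emptyset$ are both included. On each side the expected number of terms is at most $2\sum_k(\lambda R)^k/k!$, which justifies the summation.
\end{proof}

\subsection{Removing the rising and falling pieces}
\begin{lemma}[Monotone pieces cancel]\label{lem:remove}
Let $i\in N$. If $w_i$ is rising, then $\cE(z,N)=\cE(z+w_i,N\setminus\{i\})$. If $w_i$ is falling, then $\cE(z,N)=\cE(z,N\setminus\{i\})$.
\end{lemma}
\begin{proof}
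Suppose that $w_i$ is rising. Consider a chain with at least one member that omits $i$, and let $I$ be the largest such member. All larger members contain $I\cup\{i\}$. Adding $I\cup\{i\}$ if it is absent, or deleting it if it is present, therefore gives another chain with the same $I$ and the opposite sign. The lowest point is unchanged, because $z+w(I)$ occurs in both chains and is lower than $z+w(I)+w_i$. These chains cancel in pairs. The remaining chains are those in which every member contains $i$, and they give $\cE(z+w_i,N\setminus\{i\})$.

Suppose that $w_i$ is falling. For a chain with at least one member that contains $i$, let $I$ be the smallest such member, and add or delete $I\setminus\{i\}$. The point $z+w(I\setminus\{i\})$ is higher than $z+w(I)$, so these chains cancel as before. The remaining chains are those in $N\setminus\{i\}$.
\end{proof}

Let $J_\lambda=J\cap N_\lambda$, and let $Z_\lambda$ be the sum of the pieces $w_n\in B_+$ with $n\in N_\lambda$. Applying Lemma \ref{lem:remove} to each index in $N_\lambda\setminus J$ in turn, we get
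\begin{equation}\label{eq:reduced}
\cE(0,N_\lambda)=\cE(Z_\lambda,J_\lambda)\qquad\text{a.s.}
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}
The sets $\mathcal P_\lambda$ increase to a dense subset of $[0,R]$. The function $t\mapsto F(t,X_t)$ is c\`adl\`ag and a.s.\ continuous at $R$. Hence $F(z^*_\lambda)\uparrow M$ a.s. By \eqref{eq:sampled} and \eqref{eq:reduced}, and without using \eqref{eq:cond},
\begin{equation}\label{eq:limit}
\E\Big[\chi\big(\{I\subseteq J_\lambda:F(Z_\lambda+w(I))>x\}\big)\Big]=\Prob\big(F(z^*_\lambda)>x\big)\uparrow\Prob(M>x).
\end{equation}

Now assume \eqref{eq:cond} and let $f$ be bounded and continuous. The same two identities give
\begin{equation}\label{eq:prelimit}
\E\big[f(F(z^*_\lambda),X_R)\big]=\E\Big[\sum_{\text{chains }\cC\text{ in }J_\lambda}(-1)^{|\cC|-1}f\Big(\min_{I\in\cC}F(Z_\lambda+w(I)),\,X_R\Big)\Big].
\end{equation}
Since $J$ is finite, $J_\lambda=J$ for all large $\lambda$. By Lemma \ref{lem:sum}, $Z_\lambda\to Z$. So the sum in \eqref{eq:prelimit} converges a.s.\ to the sum in \eqref{eq:main}. It is bounded by $\|f\|_\infty c_{|J|}$, which is integrable by Lemma \ref{lem:count} and \eqref{eq:cond}. Dominated convergence proves \eqref{eq:main} for continuous $f$.

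Both sides of \eqref{eq:main} are integrals of $f$ against finite signed measures, so the identity extends to bounded measurable $f$. Finally, $m_\cC>x$ if and only if $\cC\subseteq\cH_x$, which gives \eqref{eq:euler}.\qed

\section{Proof of Theorem \ref{th:levy}}\label{sec:levy}
Given the lengths, the $\xi_n$ are independent and $\xi_n$ has the law of $X_{\ell_n}$. By \eqref{eq:moments},
\begin{equation}\label{eq:factorial}
\E[(|J|)_k]=\int_{u_1+\dots+u_k<R}\prod_{i=1}^k\pi(u_i)\frac{\mathrm du_i}{u_i}.
\end{equation}
The case $k=1$ shows that \eqref{eq:cond} implies \eqref{eq:dini}. Conversely, assume \eqref{eq:dini}. Then $J$ is a.s.\ finite. Since $k!\,\Prob(|J|=k)\le\E[(|J|)_k]$,
\begin{equation}\label{eq:tailbound}
\E\big[2^{|J|}|J|!\,;\,|J|\ge m\big]\le\sum_{k\ge m}2^k\,\E[(|J|)_k].
\end{equation}
Choose $\theta$ so large that $\int_0^Re^{-\theta u}\pi(u)\dd u/u\le1/4$. Bounding the indicator of the domain in \eqref{eq:factorial} by $e^{\theta(R-u_1-\dots-u_k)}$ gives $\E[(|J|)_k]\le e^{\theta R}4^{-k}$. This proves (a).

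If $\pi(u)\le Au^\delta$, Dirichlet's integral bounds \eqref{eq:factorial} by $(A\Gamma(\delta)R^\delta)^k/\Gamma(1+k\delta)$. Together with \eqref{eq:tailbound} and Lemma \ref{lem:count}, this proves (b).

For (c), put $Y=X-\phi$. If there are two maximizing times, then $\sup_{[0,r]}Y=\sup_{[r',R]}Y$ for some rationals $r<r'$. The difference of these suprema is the sum of $X_{r'}-X_r$ and a variable independent of it, so it has no atoms. Hence $\tau$ is a.s.\ unique. Every limit point of the time coordinate of $z^*_\lambda$ is a maximizing time, so this coordinate converges to $\tau$.

Next, fix finite index sets $I\subsetneq I'$ and $i\in I'\setminus I$. Let $Z'$ be the sum of the pieces in $B_+$ with index outside $I'$. On the event $\{I'\subseteq J\}$ we have $Z=Z'$. The difference $F(Z'+w(I'))-F(Z'+w(I))$ equals $\xi_i$ plus a function of the lengths and the other increments, so it is a.s.\ non-zero. There are countably many pairs $I,I'$. Almost surely, then, the values $F(z_I)$ are distinct along every chain in $J$.

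It follows that for every chain the point $\low\{Z_\lambda+w(I):I\in\cC\}$ converges to $\low\{z_I:I\in\cC\}$. We can now pass to the limit in \eqref{eq:sampled} and \eqref{eq:reduced} with a bounded continuous function of time, height and $X_R$, exactly as in \eqref{eq:prelimit}. This proves \eqref{eq:location}.\qed

\section{Proof of Theorem \ref{th:alltime}}\label{sec:alltime}
Part (b) uses the absence of negative jumps. We combine a last-passage decomposition in the style of \cite{Ben,Tak,DS} with an integral equation of the second kind, as Durbin \cite{Dur} does for Brownian motion. We use the following standard facts about the process \eqref{eq:stable}; see \cite[Chapter VIII]{Ber96}. It is centered, $\Prob(X_1<0)=1/\alpha$, and $\Prob(\sup_{t\le1}X_t>y)\le Cy^{-\alpha}$. Its density is continuous and satisfies
\begin{equation}\label{eq:density}
p_u(y)=u^{-1/\alpha}p_1(u^{-1/\alpha}y)\le C\min\{u^{-1/\alpha},\,u|y|^{-1-\alpha}\}.
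\end{equation}

\subsection{Location of the maximum}
For $a\ge0$ put $d_a(u)=au+u^2/2$. Let $M_a$ be the maximum of $X_u-d_a(u)$ over $u\ge0$, and let $\tau_a$ be the largest maximizing time. Thus $(\tau_0,M_0)=(\tau_\infty,M_\infty)$. For fixed $a$ the maximizing time is a.s.\ unique, as in Section \ref{sec:levy}. If $\tau_0>R$, then $X_t\ge t^2/2$ for some $t>R$. By scaling,
\begin{equation}\label{eq:tautail}
\Prob(\tau_0>R)\le\sum_{j\ge0}\Prob\Big(\sup_{t\le2^{j+1}R}X_t\ge\tfrac12(2^jR)^2\Big)\le CR^{1-2\alpha}.
\end{equation}
On $\{\tau_0\le R\}$, the maxima over $[0,R]$ and over $[0,\infty)$ have the same value and location. This proves (a).

Since $\alpha>1$, \eqref{eq:tautail} gives $\E[\tau_0]<\infty$. The map $a\mapsto M_a$ is convex, $a\mapsto\tau_a$ is non-increasing, and $M_a-M_b=\int_a^b\tau_c\dd c$. By uniqueness, $a\mapsto\tau_a$ is a.s.\ continuous at each fixed $a$. Hence
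\begin{equation}
\gamma(a):=a+\E[\tau_a]
\end{equation}
is continuous, and $\gamma-\iota$ is non-negative and bounded. We show that this function has the properties stated in (b).

Fix $a\ge0$, and put $Y_u=X_u-d_a(u)$ and $\psi_u(x)=p_u(x+d_a(u))\gamma(a+u)$. By \eqref{eq:density}, uniformly for $x$ in a bounded set,
\begin{equation}\label{eq:psi}
\psi_u(x)\le C\min\{u^{-1/\alpha},u^{-2\alpha}\}.
\end{equation}
Moreover, $\psi_u(x)=O(u)$ as $u\downarrow0$, uniformly for $x$ in a compact subset of $(-\infty,0)$.

\subsection{Last-passage decomposition}
\begin{lemma}[Last-passage formula]\label{lem:last}
For all $x\in\R$, we have $\Prob(M_a>x)=\int_0^\infty\psi_u(x)\dd u$.
\end{lemma}
\begin{proof}
Let $\bar Y_u=\sup_{v\ge u}Y_v$. This process decreases from $M_a$ to $-\infty$. Since $Y$ has no negative jumps, $\bar Y$ is continuous, and it is constant near every time at which $Y_u<\bar Y_u$. For continuous $f\ge0$ with compact support, we therefore have
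\begin{equation}\label{eq:change}
\int_{\bar Y_L}^{M_a}f(x)\dd x=\int_0^Lf(Y_u)\,(-\mathrm d\bar Y_u),\qquad L>0.
\end{equation}

For $u<v$, the variable $\bar Y_u-\bar Y_v$ depends only on the increments after time $u$, so it is independent of $Y_u$. It is integrable, because it lies between $0$ and $\sup_{[u,v]}Y-Y_v$. Also, $\bar Y_u-Y_u$ has the law of $M_{a+u}$. If $W,W'\ge0$ have an integrable difference, then $\E[W-W']=\int_0^\infty(\Prob(W>x)-\Prob(W'>x))\dd x$ depends only on their marginal laws. Hence
\[
\E[\bar Y_u-\bar Y_v]=d_a(v)-d_a(u)+\E[M_{a+u}-M_{a+v}]=\int_u^v\gamma(a+r)\dd r .
\]

Approximate the right side of \eqref{eq:change} by Riemann sums that evaluate $f(Y)$ at left end points. These sums converge a.s., since $\bar Y$ is continuous, and they are bounded by $\|f\|_\infty(\bar Y_0-\bar Y_L)$. Taking expectations and then letting $L\to\infty$ gives
\[
\int f(x)\,\Prob(M_a>x)\dd x=\int_0^\infty\E[f(Y_u)]\,\gamma(a+u)\dd u .
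\]
So the claim holds for almost every $x$. Its left side is right-continuous, and its right side is continuous by \eqref{eq:psi}. It therefore holds for all $x$.
\end{proof}

\subsection{The integral equation}
\begin{lemma}[Equation of the second kind]\label{lem:second}
We have $\gamma=\iota+K\gamma$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the L\'evy measure of $X$, and put
\[
\mathcal Gf(x)=\int_0^\infty\big(f(x+z)-f(x)\big)\,z\,\Pi(\mathrm dz).
\]
Differentiating the characteristic function of $X_u$ and using Fourier inversion shows that $\E[X_uf(Y_u)]=u\,\E[\mathcal Gf(Y_u)]$ for smooth $f$ with compact support.

Let the support of $f$ lie in $(-\infty,0)$. Then $\mathcal Gf$ is integrable, has integral zero and vanishes on $[0,\infty)$. By Lemma \ref{lem:last}, $\int_0^\infty\psi_u(x)\dd u=1$ for $x<0$. Thus
\[
\int_0^\infty\frac{\E[X_uf(Y_u)]}{u}\,\gamma(a+u)\dd u=\int\mathcal Gf(x)\int_0^\infty\psi_u(x)\dd u\dd x=0 .
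\]
By the bounds on $\psi$, the function $x\mapsto\int_0^\infty u^{-1}(x+d_a(u))\psi_u(x)\dd u$ is continuous on $(-\infty,0)$, and Fubini's theorem shows that it vanishes there. Equivalently,
\begin{equation}\label{eq:kendall}
\int_0^\infty\frac{|x|}{u}\psi_u(x)\dd u=a+\frac12\int_0^\infty u\,\psi_u(x)\dd u,\qquad x<0 .
\end{equation}

Let $x\uparrow0$. By \eqref{eq:psi}, the right side tends to $a+K\gamma(a)$, and the range $u>1$ contributes $O(|x|)$ to the left side. On the range $u\le1$ we substitute $u=|x|^\alpha v$ and obtain
\[
\int_0^{|x|^{-\alpha}}p_v\Big(-1+\frac{d_a(|x|^\alpha v)}{|x|}\Big)\,\gamma(a+|x|^\alpha v)\,\frac{\mathrm dv}{v}.
\]
For small $|x|$, \eqref{eq:density} bounds the density in this integral by $Cv$ when $v\le1$ and by $Cv^{-1/\alpha}$ when $v>1$. By dominated convergence the limit is
\[
\gamma(a)\int_0^\infty p_v(-1)\frac{\mathrm dv}{v}=\gamma(a)\,\alpha\,\Prob(X_1<0)=\gamma(a).\qedhere
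\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alltime}(b)]
The function $v(u)=u^{-1/\alpha}d_a(u)$ increases from $0$ to $\infty$, and $v'(u)\ge(2-1/\alpha)u^{1-1/\alpha}/2$. Hence
\[
K1(a)=\frac12\int_0^\infty u^{1-1/\alpha}p_1(v(u))\dd u\le\frac{\Prob(X_1>0)}{2-1/\alpha}=\frac{\alpha-1}{2\alpha-1}.
\]
Iterating Lemma \ref{lem:second} gives $\gamma=\sum_{j=0}^kK^j\iota+K^k(\gamma-\iota)$. Since $0\le\gamma-\iota\le\E[\tau_0]$, the last term lies between $0$ and $\E[\tau_0]\big(\frac{\alpha-1}{2\alpha-1}\big)^k$. Lemma \ref{lem:last} with $a=0$ now gives \eqref{eq:alltime}.
\end{proof}

\section{Discussion}\label{sec:discussion}
We have expressed the law of the maximum over a curved boundary through the stick-breaking pieces of the path. The identity applies both to the finite-pool queue and to its scaling limit, and it needs no convexity of the boundary and no one-sidedness of the jumps.

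The combinatorial tools are classical. The cancellation in Lemma \ref{lem:remove} is the invariance of the Euler characteristic of a poset under a closure operator \cite{Rot,Bjo}. Lemma \ref{lem:key} is a continuous counterpart of counting the chains of subsets that are fixed by a random permutation. Such counts appear in Stanley's work on group actions on posets \cite{Sta}, and the link between cycles and maxima goes back to Spitzer and Bohnenblust \cite{Spi}. The new point is that these tools combine into a formula for general boundaries that stays finite in continuous time.

The formulas are series of multiple integrals, and we do not claim a closed form comparable to the Airy formulas of \cite{Gro}. Condition \eqref{eq:dini} also excludes natural examples, such as the Cauchy process with a parabolic drift and Brownian motion between two boundaries. For these we only have the limit \eqref{eq:limit}. It would be interesting to know when the Euler characteristics in \eqref{eq:limit} converge in $L^1$ although $J$ is infinite. A second open problem is to sum the stationary series in Corollary \ref{cor:spitzer} when $\Lambda_0\ge\log2$, which would treat periodic queues with a large amplitude.

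\end{document}
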